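\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\ext}{\mathord{\wedge}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

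\numberwithin{equation}{section}

\begin{document}

\title[Rectangular Superpolynomials of the Figure--Eight Knot]
{Koszul Complexes on Hilbert Schemes, \\
Positivity of the Rectangular Figure--Eight Superpolynomials and \\
Colored Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The superpolynomials proposed by Kononov and Morozov for the
figure--eight knot, colored by an arbitrary $r\times s$ rectangle, are
proved to be Laurent polynomials with non--negative integer
coefficients in all five gradings. They are realized as Poincar\'e
polynomials of vector spaces of dimension $5^{rs}$, which come from
Koszul complexes on the Hilbert schemes of points in the plane. A
recursion of Pascal type shows that these complexes have no cohomology
in positive degrees, and Serre duality then removes the negative
degrees. The same spaces are shown to carry the four families of
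colored differentials predicted by Gorsky, Gukov and Sto\v{s}i\'c.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The colored invariants of the figure--eight knot supply some of the
best known terminating $q$--series in topology. They are built from
the $q$--Pochhammer symbol and the Gaussian polynomial
\begin{equation}
(u;q)_n:=\prod_{i=0}^{n-1}(1-uq^i), \qquad
\qbin{r}{n}:=\dfrac{(q;q)_r}{(q;q)_n\,(q;q)_{r-n}} .
\end{equation}

When the color is a single row of $r$ boxes, the relevant series is
\begin{equation}
\label{eq:onerow}
F_{r,1}(z,u,v)=\sum_{n=0}^r \qbin{r}{n}\, z^n\, (-u;q)_n\,(-v;q)_n .
\end{equation}
Suitable substitutions turn it into Habiro's cyclotomic expansion of
the colored Jones polynomial~\cite{Habiro}, and into the colored
HOMFLY polynomial and superpolynomial of~\cite{IMMM}, \cite{FGS}. A
superpolynomial in the sense of Dunfield, Gukov and
Rasmussen~\cite{DGR} is meant to be the Poincar\'e polynomial of a
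homology theory, so its coefficients have to be non--negative.
For~(\ref{eq:onerow}) this is visible term by term.

Building on~\cite{Morozov1}, Kononov and Morozov~\cite{KM} proposed in
2016 an extension to the rectangle $r^s$ with $s$ rows of length $r$.
Let $a,l,a',l'$ denote the arm, leg, coarm and coleg of a box in a
partition $\lambda$, and put $\{x\}:=x-x^{-1}$. Their five--graded
superpolynomial is
\begin{multline}
\label{eq:KM}
\cS_{r,s}:=\sum_{\lambda\subseteq r^s} h^{|\lambda|}
\prod_{\square\in\lambda}
\dfrac{\{\sfq^{r-a'}\sft^{l'}\}\,\{\sfq^{a'}\sft^{s-l'}\}}
{\{\sfq^{a+1}\sft^{l}\}\,\{\sfq^{a}\sft^{l+1}\}} \\
\cdot\prod_{\square\in\lambda}
\{A\sigma^{-1}\sfq^{r+a'}\sft^{-l'}\}\,\{A\sigma\,\sfq^{a'}\sft^{-s-l'}\} .
\end{multline}
The summands are now only rational functions. On the evidence of
examples, Kononov and Morozov asserted that the sum is a Laurent
polynomial with non--negative coefficients in $h$, $\sigma$ and the
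homological variables $\mathbf{a},\mathbf{q},\mathbf{t}$ given by
\begin{equation}
\label{eq:DGR}
\sfq=-\mathbf{q}\mathbf{t}, \qquad \sft=\mathbf{q}, \qquad
A^2=-\mathbf{a}^2\mathbf{t} .
\end{equation}
Kameyama, Nawata, Tao and Zhang~\cite{KNTZ} extended the formula to
double twist knots and checked further examples, and the problem of
finding a proof was raised in~\cite{Morozov2}. The unrefined
expansions, where $\sfq=\sft$, have recently been studied by Fang and
Zhou~\cite{FangZhou}. This paper proves the positivity conjecture
for~(\ref{eq:KM}), for every rectangle and in all five gradings.

It is convenient to remove the braces. Give each box the weight
$w:=q^{a'}t^{l'}$, and define
\begin{equation}
\label{eq:F}
F_{r,s}(z,u,v):=\sum_{\lambda\subseteq r^s} z^{|\lambda|}
\prod_{\square\in\lambda}
\dfrac{(1-q^r/w)\,(1-t^s/w)\,(1+uw)\,(1+vw)}
{(1-q^{a+1}t^{-l})\,(1-q^{-a}t^{l+1})} .
\end{equation}
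This series reduces to~(\ref{eq:onerow}) for $s=1$, and it becomes
$\cS_{r,s}$ when its five variables are replaced by certain monomials
in $h,\sigma,\mathbf{a},\mathbf{q},\mathbf{t}$. The main result,
Theorem~\ref{thm:positivity}, says that
\begin{equation}
\label{intro:positivity}
F_{r,s}(z,u,v)=\sum_{n,\nu} c_{n,\nu}(q,t)\, z^n\, s_\nu(u,v)
\quad\text{with}\quad c_{n,\nu}(q,t)\in\N[q,t],
\end{equation}
where $s_\nu$ is a Schur polynomial and $\N=\{0,1,2,\ldots\}$.

Kononov and Morozov already observed that their sum is a fixed point
formula on the Hilbert schemes $H_n$ of points in the plane. The
difficulty is to show that the Euler characteristic in question has no
cancellation. Section~\ref{sec:vanishing} prepares this by proving the
auxiliary estimate
\begin{equation}
\label{intro:vanishing}
H^p\big(H_n,\,(\cV^*)^{\otimes k}\otimes\cV^{\otimes d}\big)=0
\quad\text{for } p>k
\end{equation}
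for the tautological bundle $\cV$. The case $k=0$ is due to
Haiman~\cite{Haiman2}. Related groups were computed by
Scala~\cite{Scala} and by Krug~\cite{Krug}, who treats one exterior
power of $\cV^*$ against one of $\cV$. The series~(\ref{eq:F}) needs two
of each. The proof of~(\ref{intro:vanishing}) applies the weight
argument of Teleman~\cite{Teleman} and Halpern-Leistner~\cite{HL} to
Ginzburg's resolution~\cite{Ginzburg} of the isospectral commuting
variety.

Section~\ref{sec:knot} combines~(\ref{intro:vanishing}) with Serre
duality to produce a vector space $\cH_{r,s}$ with five gradings whose
Poincar\'e polynomial is $F_{r,s}$. Gukov and Sto\v{s}i\'c~\cite{GS} and
Gorsky, Gukov and Sto\v{s}i\'c~\cite{GGS} predicted that such a space
should carry colored differentials, whose homology is the space
attached to a smaller rectangle. For~(\ref{eq:KM}) this was checked in
examples in~\cite{KNTZ}. The differentials are constructed in
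Theorem~\ref{thm:differentials}. In terms of polynomials they give
\begin{equation}
\label{intro:differentials}
\dfrac{F_{r,s}(z,u,v)-F_{k,s}(q^{r-k}z,\,q^{k-r}u,\,v)}{1+q^k u}
\;\in\;\N[q,t,z,u,v]
\end{equation}
for $0\leq k<r$, together with three companion relations. No
identification of $\cH_{r,s}$ with a homology theory defined for all
knots is claimed, and the other double twist knots are not covered.

Section~\ref{sec:onedim} first derives the known
series~(\ref{eq:onerow}) from the Hilbert scheme of the line. It
introduces the construction in an elementary setting and shows what
changes in the plane.

\section{The One Dimensional Case}
\label{sec:onedim}

The Hilbert scheme of $n$ points on the line is the space of monic
polynomials of degree $n$. Its coordinate ring is
$\Lambda=\C[c_1,\ldots,c_n]$, graded by $\deg c_i=i$, and its
tautological bundle is the free $\Lambda$--module
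\begin{equation}
\cV=\Lambda[x]/(x^n+c_1x^{n-1}+\cdots+c_n)
\end{equation}
with basis $1,x,\ldots,x^{n-1}$. Let $n\leq r$ and write
$x^r=\sum_{i<n} f_i\,x^i$ in $\cV$, where $f_i\in\Lambda$ has degree
$r-i$. The $f_i$ vanish together exactly at the monic divisors of
$x^r$, and the only one of degree $n$ is $x^n$. They therefore form a
regular sequence, and their Koszul complex has the single cohomology
group $\Lambda/(f_0,\ldots,f_{n-1})$. Its Hilbert series is
\begin{equation}
\prod_{i=0}^{n-1}\dfrac{1-q^{r-i}}{1-q^{i+1}}=\qbin{r}{n} .
\end{equation}
Tensoring with $\ext^\bullet\cV\otimes\ext^\bullet\cV$ multiplies this by
$(-u;q)_n(-v;q)_n$, where $u$ and $v$ record the two exterior degrees.
The sum over $n$ is~(\ref{eq:onerow}).

In the plane, the pair $(x^r,y^s)$ imposes $2n$ equations on a variety
of dimension $2n$, but their zero locus need not be finite. For
$r=s=n=2$ it is a projective line. If the Koszul complex is twisted by
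$(\det\cV)^k$, its Euler characteristic in that case is
\begin{equation}
\label{eq:example}
\chi_k=t^k(1+q)\,\dfrac{t-q^2}{t-q}+q^k(1+t)\,\dfrac{q-t^2}{q-t} .
\end{equation}
Only $k=0,1,2$ occur in $F_{2,2}$, and
\begin{align*}
\chi_0&=1+q+t+q^2+qt+t^2,\\
\chi_1&=q+t+2qt+q^2t+qt^2,\\
\chi_2&=q^2+qt+t^2+q^2t+qt^2+q^2t^2 .
\end{align*}
On the other hand $\chi_4$ contains the term $-q^3t^3$, and $\chi_{-2}$
contains $-q^{-1}t^{-1}$. Positivity thus depends on the twist. The
argument below rules out cohomology in positive degrees for $k\geq0$
and in negative degrees for $k\leq2$. The figure--eight knot uses
exactly the twists for which both conclusions hold.

\section{A Vanishing Theorem for Tautological Bundles}
\label{sec:vanishing}

This section establishes~(\ref{intro:vanishing}). The notation and the
published results that are needed come first.

Let $H_n$ be the Hilbert scheme of ideals $I\subseteq\C[x,y]$ of
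colength $n$. The tautological bundle $\cV$ has fiber $\C[x,y]/I$ at
$I$. The torus $(\C^*)^2$ acts on both. The character $\ch$ of a
bigraded space is normalized so that $x$ contributes $q$ and $y$
contributes $t$, and a monomial in $q,t$ written before a bundle or a
space denotes a shift of the grading. The fixed points are the monomial
ideals $I_\lambda$ with $|\lambda|=n$, and
$\ch\cV(I_\lambda)=\sum_{\square\in\lambda}w$.

Put $R_n:=\C[x_1,y_1,\ldots,x_n,y_n]$. The isospectral Hilbert scheme
$\widetilde H_n$ is the reduced fiber product of $H_n$ and
$\C^{2n}=\Spec R_n$ over $\C^{2n}/\mathfrak{S}_n$. Its projection to
$H_n$ is denoted by $\rho$.

\begin{theorem}[{\cite{Fogarty}, \cite{BKR}, \cite{Haiman1},
\cite{Haiman2}}]
\label{thm:Haiman}
The following statements hold.
\begin{enumerate}
\item $H_n$ is a smooth quasi--projective variety of dimension $2n$
with trivial canonical bundle.
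\item $\widetilde H_n$ is normal, finite and flat over $H_n$, and flat
over $\Spec\C[y_1,\ldots,y_n]$.
\item The functor $\Phi(E):=R\Gamma(\widetilde H_n,\rho^*E)$ is an
equivalence from the bounded derived category of coherent sheaves on
$H_n$ to that of finitely generated $\mathfrak{S}_n$--equivariant
$R_n$--modules.
\item For a torus equivariant vector bundle $E$ on $H_n$,
\begin{equation}
\label{eq:AB}
\sum_p(-1)^p\ch H^p(H_n,E)=\sum_{|\lambda|=n}
\dfrac{\ch E(I_\lambda)}
{\prod_{\square\in\lambda}(1-q^{a+1}t^{-l})(1-q^{-a}t^{l+1})} .
\end{equation}
\end{enumerate}
\end{theorem}

Let $V=\C^n$ with basis $e_1,\ldots,e_n$, and let $G=GL(V)$ have Lie
algebra $\mathfrak{g}$. Let $B=B_n$ be the group of invertible lower
triangular matrices, $\mathfrak{b}$ its Lie algebra, and $\mathfrak{n}$
the space of strictly lower triangular matrices. The commutator is a
$B$--equivariant map $\mathfrak{b}\times\mathfrak{b}\to\mathfrak{n}$. Its
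Koszul complex will be written $\ext^\bullet\mathfrak{n}^*\otimes\cO$,
with $\ext^i\mathfrak{n}^*$ in degree $-i$.

Let $\mathfrak{X}$ be the normalization of the isospectral commuting
variety. That variety is the reduced subvariety of
$\mathfrak{g}^2\times\C^{2n}$ formed by commuting pairs $(X,Y)$ together
with an ordered list $(x_i,y_i)$ of their joint eigenvalues.

\begin{theorem}[Ginzburg~\cite{Ginzburg}]
\label{thm:Ginzburg}
The following statements hold.
\begin{enumerate}
\item Consider the map
$G\times_B(\mathfrak{b}\times\mathfrak{b})\to
\mathfrak{g}^2\times\C^{2n}$ given by conjugation and by the diagonal
entries. The derived direct image of the complex induced by
$\ext^\bullet\mathfrak{n}^*\otimes\cO$ is $G$--equivariantly isomorphic
to the direct image of $\cO_{\mathfrak{X}}$, placed in degree zero.
\item The open subset of $\mathfrak{X}\times V$ on which the vector is
cyclic for $(X,Y)$ is a principal $G$--bundle over the normalization of
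$\widetilde H_n$, compatibly with the maps to $H_n$ and $\C^{2n}$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:Haiman}, the base of this principal bundle is
$\widetilde H_n$ itself. A cyclic vector $\xi$ identifies $\C[x,y]/I$
with $V$ through $f\mapsto f(X,Y)\xi$, so the representation $V$
descends to $\rho^*\cV$.

\subsection{A Triangular Array}
The cyclicity condition will be imposed one coordinate at a time. For
$0\leq m\leq n$, the quotient $V_m:=V/\langle e_{m+1},\ldots,e_n\rangle$
is a $B$--module. Let
\[
U_{n,m}\subseteq\mathfrak{b}\times\mathfrak{b}\times V
\]
be the set of triples $(X,Y,\xi)$ such that the vectors obtained from
$\xi$ by applying words in $X$ and $Y$ span $V_m$. The matrices are not
required to commute. These are $B$--stable open sets, and
\[
\mathfrak{b}\times\mathfrak{b}\times V
=U_{n,0}\supseteq U_{n,1}\supseteq\cdots\supseteq U_{n,n} .
\]
With the Koszul complex, the quotient $U_{n,n}/B$ is the dg flag Hilbert
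scheme of~\cite{GNR}.

The symbol $R\Gamma_B(U,-)$ denotes equivariant hypercohomology, that
is, derived $B$--invariants of $R\Gamma(U,-)$. It commutes with
filtered colimits of quasi--coherent sheaves. For a closed subgroup $P$
and a $P$--variety $L$ one has
\begin{equation}
\label{eq:induction}
R\Gamma_B(B\times_PL,\,E)=R\Gamma_P(L,\,E|_L),
\end{equation}
and likewise for the pair $B\subseteq G$.

\begin{definition}
Fix an integer $d\geq0$. For $0\leq m\leq n$, define
\begin{equation}
C_n:=\ext^\bullet\mathfrak{n}^*\otimes V^{\otimes d}\otimes
(\det V)^{-1}\otimes\cO, \qquad
M(n,m):=R\Gamma_B(U_{n,m},\,C_n).
\end{equation}
The diagonal entries $x_i=X_{ii}$ and $y_i=Y_{ii}$ are $B$--invariant
functions, and they make $M(n,m)$ a complex of $R_n$--modules.
\end{definition}

The two sides of this triangular array are determined first.

\begin{lemma}
\label{lem:sides}
The complex $M(n,0)$ is concentrated in degree zero, and it vanishes
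for $n>d$. On the other side,
\begin{equation}
\label{eq:diagonal}
M(n,n)\cong\Phi\big(\cV^{\otimes d}\otimes(\det\cV)^{-1}\big)
\end{equation}
in the derived category of $R_n$--modules.
\end{lemma}

\begin{proof}
Induce from $B$ to $G$ and apply the first part of
Theorem~\ref{thm:Ginzburg}. Since $\mathfrak{X}\times V$ is affine and
$G$ is reductive,
\[
M(n,0)=\big(\C[\mathfrak{X}]\otimes\C[V]\otimes V^{\otimes d}\otimes
(\det V)^{-1}\big)^G .
\]
A scalar $\tau\in G$ acts trivially on $\C[\mathfrak{X}]$, by
non--positive powers of $\tau$ on $\C[V]$, and by $\tau^{d-n}$ on the
remaining factors. There are no invariants if $n>d$.

The variety $G\times_BU_{n,n}$ is the preimage of the open set of
cyclic triples in $\mathfrak{g}^2\times V$. The same argument on this
open set, followed by the second part of Theorem~\ref{thm:Ginzburg},
gives~(\ref{eq:diagonal}).
\end{proof}

\subsection{A Recursion of Pascal Type}
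Fix $1\leq m\leq n$ and put $U:=U_{n,m-1}$. Let
$\Sigma:=U\setminus U_{n,m}$ with its reduced structure. Define
\begin{align*}
L&:=\{(X,Y,\xi)\in U:\ \xi_m=0 \text{ and } X_{mj}=Y_{mj}=0
\text{ for } j<m\},\\
P&:=\{g\in B:\ g_{mj}=0 \text{ for } j<m\}.
\end{align*}

\begin{lemma}
\label{lem:stratum}
One has $\Sigma\cong B\times_PL$. In particular, $\Sigma$ is smooth of
codimension $m$ in $U$.
\end{lemma}

\begin{proof}
At a point of $U$, let $W\subseteq V_m$ be the subspace generated by
$\xi$ under $X$ and $Y$. It maps onto $V_{m-1}$. The point therefore lies
in $\Sigma$ exactly when $W$ is a complement of $\C e_m$. The group $B$
is transitive on these complements, and $P$ is the stabilizer of
$W_0=\langle e_1,\ldots,e_{m-1}\rangle$.

Locally on $\Sigma$, the space $W$ has a basis obtained by applying
$m-1$ fixed words to $\xi$. Hence $W$ defines a $B$--equivariant
morphism $\Sigma\to B/P$, and $\Sigma$ is induced from the fiber over
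$W_0$. This fiber is reduced because $\Sigma$ is, and its points are
those of $L$. The codimension of $\Sigma$ is $(2m-1)-(m-1)=m$.
\end{proof}

Let $\gamma:\C^*\to P$ be the one parameter subgroup that scales $e_m$
and fixes the other basis vectors. In this subsection, all weights are
weights of $\gamma$. Write
\begin{equation}
\label{eq:decomposition}
V=\C e_m\oplus V', \qquad
\mathfrak{n}=\mathfrak{r}\oplus\mathfrak{n}'\oplus\mathfrak{c},
\end{equation}
where $\mathfrak{r}$ is the part of $\mathfrak{n}$ in row $m$ and
$\mathfrak{c}$ is the part in column $m$. The spaces $\C e_m$ and
$\mathfrak{r}$ have weight $1$, the spaces $V'$ and $\mathfrak{n}'$ have
weight $0$, and $\mathfrak{c}$ has weight $-1$. Note that
$\dim\mathfrak{r}=m-1$.

The condition defining $U$ involves only the first $m-1$ rows. Deleting
row and column $m$ therefore identifies the fixed locus $L^0$ of
$\gamma$ in $L$, and one has
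\begin{equation}
L^0=U_{n-1,m-1}\times\Spec\C[x_m,y_m], \qquad
L=L^0\times\mathfrak{c}\times\mathfrak{c} .
\end{equation}
In the same way $P=(1+\mathfrak{c})\rtimes(B_{n-1}\times\gamma(\C^*))$,
and~(\ref{eq:decomposition}) is a decomposition of
$B_{n-1}\times\gamma(\C^*)$--modules. The next two proofs adapt the
method of~\cite{Teleman}, \cite{HL} to the group $B$.

\begin{lemma}
\label{lem:weights}
Let $E$ be a bounded complex of $P$--equivariant vector bundles on $L$
whose terms have non--negative weights on $L^0$. Let $E_0$ be the weight
zero part of $E|_{L^0}$. Then restriction induces an isomorphism
\begin{equation}
R\Gamma_P(L,E)\cong R\Gamma_{B_{n-1}}(L^0,E_0).
\end{equation}
\end{lemma}

\begin{proof}
The map is natural in $E$, so it is enough to treat one vector bundle.
The projection $\pi:L\to L^0$ is affine, and it is $P$--equivariant if
$P$ acts on $L^0$ through $B_{n-1}$. Locally on $L^0$, the sheaf
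$\pi_*E$ is a finitely generated graded module over a polynomial ring
whose variables have weight $1$. Its weights are thus bounded below,
and its lowest weight part embeds in $E|_{L^0}$. It follows that
$\pi_*E$ has non--negative weights, and that its weight zero part is
$E_0$.

The kernel of $P\to B_{n-1}$ is $(1+\mathfrak{c})\rtimes\gamma(\C^*)$. Its
cohomology with values in $\pi_*E$ is computed by the weight zero part
of the Chevalley--Eilenberg complex
$\ext^\bullet\mathfrak{c}^*\otimes\pi_*E$. Since $\mathfrak{c}^*$ has weight
$1$, this part is $E_0$ in degree zero. Applying
$R\Gamma_{B_{n-1}}(L^0,-)$ finishes the proof.
\end{proof}

\begin{lemma}[Key Lemma]
\label{lem:key}
For $1\leq m\leq n$ there is a distinguished triangle of complexes of
$R_n$--modules
\begin{equation}
\label{eq:Pascal}
M(n,m-1)\longrightarrow M(n,m)\longrightarrow
M(n-1,m-1)\otimes\C[x_m,y_m]\overset{+1}{\longrightarrow},
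\end{equation}
where the variables $x_i,y_i$ with $i\neq m$ act on $M(n-1,m-1)$.
\end{lemma}

\begin{proof}
The first map is restriction from $U$ to $U\setminus\Sigma$. Its cone is
$T[1]$, where $T$ is the equivariant cohomology of $C_n$ with supports
in $\Sigma$. By Lemma~\ref{lem:stratum}, the only non--zero local
cohomology sheaf of $\cO_U$ along $\Sigma$ is
$\underline{H}^m_\Sigma(\cO_U)$. Hence
\[
T=R\Gamma_B\big(U,\ \underline{H}^m_\Sigma(\cO_U)\otimes C_n\big)[-m].
\]
The annihilators of the powers of the ideal of $\Sigma$ form an
exhaustive increasing filtration of $\underline{H}^m_\Sigma(\cO_U)$ by
$B$--equivariant submodules. Its successive quotients are
\[
\det\cN\otimes\Sym^e\cN, \qquad e=0,1,2,\ldots,
\]
where $\cN$ is the normal bundle of $\Sigma$ in $U$.

On $L^0$, the normal bundles of $L$ in $\Sigma$ and in $U$ give an exact
sequence, equivariant for $B_{n-1}\times\gamma(\C^*)$,
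\[
0\longrightarrow\mathfrak{r}\otimes\cO\longrightarrow
(\mathfrak{r}\oplus\mathfrak{r}\oplus\C e_m)\otimes\cO\longrightarrow
\cN|_{L^0}\longrightarrow0 .
\]
Thus $\cN|_{L^0}$ has weight $1$, and
\begin{equation}
\label{eq:detN}
\det\cN|_{L^0}\cong\det\mathfrak{r}\otimes\C e_m\otimes\cO
\end{equation}
has weight $m$.

By~(\ref{eq:decomposition}), the weights of $\ext^\bullet\mathfrak{n}^*$
are at least $1-m$, and those of $V^{\otimes d}\otimes(\det V)^{-1}$ are
at least $-1$. The parts of exactly these weights are
\[
(\det\mathfrak{r})^{-1}\otimes\ext^\bullet(\mathfrak{n}')^*[m-1]
\quad\text{and}\quad
(\C e_m)^{-1}\otimes (V')^{\otimes d}\otimes(\det V')^{-1} .
\]
At a point of $L^0$, the commutator $[X,Y]$ lies in $\mathfrak{n}'$ and
equals the commutator of the two matrices with row and column $m$
deleted. Together with~(\ref{eq:detN}), this shows that
$(\det\cN\otimes C_n)|_{L^0}$ has non--negative weights, and that its
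weight zero part is the pullback of $C_{n-1}[m-1]$.

For $e\geq1$, the terms of $\det\cN\otimes\Sym^e\cN\otimes C_n$ therefore
have positive weights on $L^0$. By~(\ref{eq:induction}) and
Lemma~\ref{lem:weights} they have no equivariant cohomology. Passing to
the colimit, only $e=0$ contributes to $T$, and the same lemma gives
\[
T\cong M(n-1,m-1)\otimes\C[x_m,y_m]\,[-1].
\]
All the maps used are linear over the invariant functions $x_i,y_i$.
\end{proof}

The recursion is now iterated. Projective dimension over $R_n$ is
denoted by $\pd$.

\begin{cor}
\label{cor:modules}
Every $M(n,m)$ is concentrated in degree zero, and $\pd M(n,m)\leq d$.
\end{cor}

\begin{proof}
The first assertion holds for $m=0$ by Lemma~\ref{lem:sides}, and
follows in general from~(\ref{eq:Pascal}) by induction on $m$. The
triangle is then a short exact sequence
\begin{equation}
\label{eq:ses}
0\to M(n,m-1)\to M(n,m)\to M(n-1,m-1)\otimes\C[x_m,y_m]\to0 .
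\end{equation}

The next step is the bound $\pd M(n,m)\leq n$. By~(\ref{eq:diagonal}),
$M(n,n)=\Phi(E)$ for an equivariant vector bundle $E$, so this module is
finitely generated and graded. The group $\Tor^{R_n}_j(\Phi(E),\C)$ is
the hypercohomology in degree $-j$ of the Koszul complex of
$x_1,y_1,\ldots,x_n,y_n$ on $\rho^*E$. Since $\widetilde H_n$ is flat over
$\Spec\C[y_1,\ldots,y_n]$, this complex is quasi--isomorphic to one in
degrees at least $-n$. Hence $\pd M(n,n)\leq n$. The kernel of a
surjection between modules with $\pd\leq n$ again has $\pd\leq n$. The
bound now follows from~(\ref{eq:ses}) by induction on $n$ and
descending induction on $m$.

This proves the corollary for $n\leq d$. If $n>d$, then $M(n,0)=0$, so
$M(n,m)$ is an iterated extension of the modules
$M(n-1,i-1)\otimes\C[x_i,y_i]$ with $1\leq i\leq m$. These have
$\pd\leq d$ by induction on $n$.
\end{proof}

\begin{remark}
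Without the factor $(\det\cV)^{-1}$, the concentration
of~(\ref{eq:diagonal}) in degree zero is Haiman's vanishing
theorem~\cite{Haiman2}. The twisted form, which he conjectured, is only
a tool here. The twist is what makes $M(n,0)$ vanish for $n>d$, and
this gives a bound on the projective dimension that is independent
of~$n$.
\end{remark}

\subsection{Mixed Tensor Powers}
The estimate announced in the introduction follows.

\begin{theorem}
\label{thm:mixed}
For all $n,k,d\geq0$ and $p>k$,
\begin{equation}
H^p\big(H_n,\,(\cV^*)^{\otimes k}\otimes\cV^{\otimes d}\big)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Put $E_d:=\cV^{\otimes d}\otimes(\det\cV)^{-1}$. By
Corollary~\ref{cor:modules}, both $\Phi(E_k)$ and $\Phi(E_d)$ are
modules in degree zero, and $\pd\Phi(E_k)\leq k$. Since $\Phi$ is an
equivalence, the group in the statement is
\[
\Ext^p_{H_n}(E_k,E_d)=
\Ext^p_{R_n}\big(\Phi(E_k),\Phi(E_d)\big)^{\mathfrak{S}_n},
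\]
which vanishes for $p>k$.
\end{proof}

\section{Rectangular Superpolynomials of the Figure--Eight Knot}
\label{sec:knot}

The construction of Section~\ref{sec:onedim} can now be carried out in
the plane. Theorem~\ref{thm:mixed} and a duality take the place of the
regular sequence.

\subsection{The Koszul Complex}
A polynomial $f\in\C[x,y]$ defines a section of $\cV$, whose value at
$I$ is $f$ modulo $I$. Let $K(f)$ be its Koszul complex, with
$\ext^i\cV^*$ in degree $-i$, and put $K(f,g):=K(f)\otimes K(g)$. The
isomorphisms $\ext^i\cV\cong\ext^{n-i}\cV^*\otimes\det\cV$ give
\begin{equation}
\label{eq:selfdual}
K(f)^*\cong K(f)\otimes\det\cV\,[-n].
\end{equation}

\begin{theorem}
\label{thm:concentration}
Suppose that $\C[x,y]/(f,g)$ is finite dimensional. Then, for all
$n,i,j\geq0$, the hypercohomology
\begin{equation}
\label{eq:hyper}
\HH^p\big(H_n,\ K(f,g)\otimes\ext^i\cV\otimes\ext^j\cV\big)
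\end{equation}
is finite dimensional, and it vanishes for $p\neq0$.
\end{theorem}

\begin{proof}
Assume $i,j\leq n$, since the complex is zero otherwise. Its term in
degree $-k$ is a direct sum of direct summands of
$(\cV^*)^{\otimes k}\otimes\cV^{\otimes(i+j)}$. By
Theorem~\ref{thm:mixed}, this term has no cohomology above degree $k$.
The hypercohomology spectral sequence shows that~(\ref{eq:hyper})
vanishes for $p>0$.

The complex is exact away from the set of ideals that contain $f$ and
$g$. This set is closed in a Grassmannian of quotients of
$\C[x,y]/(f,g)$, and is therefore projective. Extending the complex by
zero to a smooth projective compactification of $H_n$, one sees
that~(\ref{eq:hyper}) is finite dimensional and that Serre duality
applies to it. The canonical bundle of $H_n$ is trivial, and
$K(f,g)^*\cong K(f,g)\otimes(\det\cV)^2[-2n]$ by~(\ref{eq:selfdual}).
The shift cancels the dimension $2n$, and each exterior power absorbs
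one factor $\det\cV$. Hence
\begin{multline}
\label{eq:Serre}
\HH^p\big(H_n,\ K(f,g)\otimes\ext^i\cV\otimes\ext^j\cV\big)^* \\
\cong
\HH^{-p}\big(H_n,\ K(f,g)\otimes\ext^{n-i}\cV\otimes\ext^{n-j}\cV\big).
\end{multline}
For $p<0$ the right hand side vanishes by the first paragraph.
\end{proof}

\subsection{The Positivity Theorem}
The complex $K(x^r)$ is torus equivariant when its term in degree $-i$
is taken to be $q^{ri}\ext^i\cV^*$, and similarly for $K(y^s)$.

\begin{definition}
For $r,s\geq0$, define the bigraded vector spaces
\begin{equation}
\cH^{n,i,j}_{r,s}:=
\HH^0\big(H_n,\ K(x^r,y^s)\otimes\ext^i\cV\otimes\ext^j\cV\big)
\end{equation}
and let $\cH_{r,s}$ be their direct sum over all $n,i,j\geq0$.
\end{definition}

\begin{theorem}[Positivity]
\label{thm:positivity}
For all $r,s\geq0$,
\begin{equation}
\label{eq:Poincare}
F_{r,s}(z,u,v)=\sum_{n,i,j} z^n u^i v^j\,\ch\cH^{n,i,j}_{r,s},
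\qquad
\dim\cH^{n,i,j}_{r,s}=\binom{rs}{n}\binom{n}{i}\binom{n}{j}.
\end{equation}
In particular $\dim\cH_{r,s}=5^{rs}$. The series $F_{r,s}$ belongs to
$\N[q,t,z,u,v]$ and has the Schur positive
expansion~(\ref{intro:positivity}).
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:concentration}, $\ch\cH^{n,i,j}_{r,s}$ is the
equivariant Euler characteristic of
$K(x^r,y^s)\otimes\ext^i\cV\otimes\ext^j\cV$. At $I_\lambda$, the
alternating sum of the characters of the terms of $K(x^r,y^s)$ is
\[
\prod_{\square\in\lambda}(1-q^r/w)(1-t^s/w).
\]
This product is zero unless $\lambda\subseteq r^s$, because any other
partition has a box of weight $q^r$ or $t^s$. Also
$\sum_i u^i\ch\ext^i\cV(I_\lambda)=\prod_{\square\in\lambda}(1+uw)$.
Formula~(\ref{eq:AB}) now gives the first identity
in~(\ref{eq:Poincare}). Thus $F_{r,s}$ is a polynomial in $z,u,v$ and a
Laurent polynomial in $q,t$, with coefficients in $\N$.

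No negative powers occur. Indeed, $\prod(1-q^r/w)$ and
$\prod(1-q^{a+1}t^{-l})$ have poles of the same order
$\sum l'=\sum l$ at $t=0$. For $\lambda\subseteq r^s$, the other factors
in~(\ref{eq:F}) are regular and non--zero there. Each summand is
therefore regular at $t=0$, and by symmetry at $q=0$.

The group $GL_2$ acts on
\begin{equation}
\label{eq:GL2}
\ext^\bullet\cV\otimes\ext^\bullet\cV=\ext^\bullet(\C^2\otimes\cV).
\end{equation}
This makes the part of $\cH_{r,s}$ with fixed $n$ and fixed bidegree a
polynomial representation of $GL_2$, with $u,v$ as the torus variables.
Its character is a sum of Schur polynomials, which
proves~(\ref{intro:positivity}).

Finally, put $t=q^{-1}$ in~(\ref{eq:F}) and let $q\to1$. The coefficient
of $z^n$ becomes
\[
(1+u)^n(1+v)^n\sum_{|\lambda|=n}\ \prod_{\square\in\lambda}
\dfrac{(r-a'+l')(s+a'-l')}{(a+l+1)^2} .
\]
By the hook content formula and the dual Cauchy
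identity~\cite[Ch.~I]{Macdonald}, the sum equals
$\sum_{|\lambda|=n} s_{\lambda'}(1^r)s_\lambda(1^s)=\binom{rs}{n}$. This
evaluation also appears in~\cite{KM}, and it gives the dimensions.
\end{proof}

It remains to return to the original variables.

\begin{cor}[Kononov--Morozov Conjecture]
\label{cor:KM}
For all $r,s\geq1$, the substitution~(\ref{eq:DGR}) turns $\cS_{r,s}$
into a Laurent polynomial in $h,\sigma,\mathbf{a},\mathbf{q},\mathbf{t}$
with non--negative integer coefficients.
\end{cor}

\begin{proof}
Set $q=\sfq^2$ and $t=\sft^{-2}$. The rules
$\{x\}=-x^{-1}(1-x^2)=x(1-x^{-2})$ give, for each box,
\begin{align*}
\dfrac{\{\sfq^{r-a'}\sft^{l'}\}\,\{\sfq^{a'}\sft^{s-l'}\}}
{\{\sfq^{a+1}\sft^{l}\}\,\{\sfq^{a}\sft^{l+1}\}}
&=\sfq^{1-r}\sft^{s-1}\,w\,
\dfrac{(1-q^r/w)(1-t^s/w)}{(1-q^{a+1}t^{-l})(1-q^{-a}t^{l+1})},\\
\{A\sigma^{-1}\sfq^{r+a'}\sft^{-l'}\}\,\{A\sigma\,\sfq^{a'}\sft^{-s-l'}\}
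&=\dfrac{(1-A^2\sigma^{-2}q^rw)(1-A^2\sigma^2t^sw)}
{A^2\,\sfq^{r}\,\sft^{-s}\,w}.
\end{align*}
Multiplying these and using~(\ref{eq:DGR}), one finds
$\cS_{r,s}=F_{r,s}(z,u,v)$ with
\begin{equation}
\label{eq:dictionary}
\begin{gathered}
q=\mathbf{q}^2\mathbf{t}^2, \qquad t=\mathbf{q}^{-2}, \qquad
z=h\,\mathbf{a}^{-2}q^{-r}t^{-s},\\
u=\mathbf{a}^2\mathbf{t}\,\sigma^{-2}q^r, \qquad
v=\mathbf{a}^2\mathbf{t}\,\sigma^{2}t^s .
\end{gathered}
\end{equation}
All five are monomials with coefficient $1$, so
Theorem~\ref{thm:positivity} applies.
\end{proof}

\begin{remark}
For $r=s=h=\sigma=1$ the result is the figure--eight superpolynomial
\[
\mathbf{a}^{-2}\mathbf{t}^{-2}+\mathbf{q}^{-2}\mathbf{t}^{-1}+1
+\mathbf{q}^2\mathbf{t}+\mathbf{a}^2\mathbf{t}^2
\]
of~\cite{DGR}. The quadruply graded polynomial of~\cite{KNTZ} is
obtained from~(\ref{eq:KM}) by setting $h=1$,
$A^2=-\mathbf{a}^2\mathbf{t_r}\mathbf{t_c}$, $\sfq=-\mathbf{t_c}$,
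$\sft=\mathbf{t_r}^{-1}$ and $\sigma=\mathbf{t_r}^{-s}\mathbf{Q}^{-1}$.
Then $q,t,z,u,v$ are again monomials with coefficient $1$, so this
version is positive as well. The duality~(\ref{eq:Serre}) reverses the
$\mathbf{a}$--degree $2(i+j-n)$, as expected for an amphichiral knot.
\end{remark}

\subsection{Colored Differentials}
Let $\varepsilon_1,\varepsilon_2$ be the standard basis of $\C^2$.
By~(\ref{eq:GL2}), exterior multiplication by sections of
$\C^2\otimes\cV$ acts on $\cH_{r,s}$. Let $\partial_1(f)$ and
$\partial_2(f)$ denote multiplication by $\varepsilon_1\otimes f$ and
$\varepsilon_2\otimes f$, for $f\in\C[x,y]$. These operators have square
zero and anticommute with each other.

\begin{theorem}[Colored Differentials]
\label{thm:differentials}
For $0\leq k<r$, the homology of $\cH_{r,s}$ with respect to either
$\partial_1(x^k)$ or $\partial_2(x^k)$ is isomorphic to $\cH_{k,s}$. For
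$0\leq k<s$, its homology with respect to either $\partial_1(y^k)$ or
$\partial_2(y^k)$ is isomorphic to $\cH_{r,k}$. The isomorphisms
preserve $n,i,j$, and the gradings are as follows.
\[
\begin{array}{c|c|c}
\text{differential} & \text{degree} &
\text{Poincar\'e polynomial of the homology}\\ \hline
\partial_1(x^k) & q^ku & F_{k,s}(q^{r-k}z,\ q^{k-r}u,\ v)\\
\partial_2(x^k) & q^kv & F_{k,s}(q^{r-k}z,\ u,\ q^{k-r}v)\\
\partial_1(y^k) & t^ku & F_{r,k}(t^{s-k}z,\ t^{k-s}u,\ v)\\
\partial_2(y^k) & t^kv & F_{r,k}(t^{s-k}z,\ u,\ t^{k-s}v)
\end{array}
\]
For $k=0$ the homology is one dimensional.
\end{theorem}

\begin{proof}
The four cases are interchanged by the symmetries
$\varepsilon_1\leftrightarrow\varepsilon_2$ and $x\leftrightarrow y$, so
only $\partial_1(x^k)$ is treated. Fix $n$ and $j$. The dual complex
$K(x^k)^*$ has $q^{-ki}\ext^i\cV$ in degree $i$, and its differential is
exterior multiplication by $x^k$, up to sign. The hypercohomology of
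\[
D:=K(x^r,y^s)\otimes K(x^k)^*\otimes\ext^j\cV
\]
will be computed in two ways.

Filter $D$ by the degree in $K(x^k)^*$. By
Theorem~\ref{thm:concentration}, the first page of the resulting
spectral sequence has a single row. Hence
\begin{equation}
\label{eq:firstway}
\HH^i(H_n,D)\cong q^{-ki}\,
H^i\big(\cH^{n,\bullet,j}_{r,s},\ \partial_1(x^k)\big).
\end{equation}

On the other hand, the equivariant form of~(\ref{eq:selfdual}) reads
$K(x^k)^*\cong q^{-kn}K(x^k)\otimes\det\cV\,[-n]$. The automorphism
$(\alpha,\beta)\mapsto(\alpha,\beta-x^{r-k}\alpha)$ of $\cV\oplus\cV$
takes the section $(x^k,x^r)$ to $(x^k,0)$. It induces an equivariant
isomorphism
\[
K(x^k)\otimes K(x^r)\cong
\bigoplus_{b=0}^n q^{rb}\,K(x^k)\otimes\ext^b\cV^*\,[b].
\]
Writing $b=n-i$, one obtains
\[
D\cong\bigoplus_{i=0}^n q^{r(n-i)-kn}\,
K(x^k,y^s)\otimes\ext^i\cV\otimes\ext^j\cV\,[-i].
\]
Theorem~\ref{thm:concentration} for the pair $(x^k,y^s)$ now gives
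$\HH^i(H_n,D)\cong q^{r(n-i)-kn}\,\cH^{n,i,j}_{k,s}$. Comparison
with~(\ref{eq:firstway}) yields
\[
H^i\big(\cH^{n,\bullet,j}_{r,s},\ \partial_1(x^k)\big)\cong
q^{(r-k)(n-i)}\,\cH^{n,i,j}_{k,s},
\]
which is the first line of the table. The last assertion holds because
$F_{0,s}=1$.
\end{proof}

The quotient in~(\ref{intro:differentials}) is the Poincar\'e polynomial
of $\cH_{r,s}/\ker\partial_1(x^k)$, so that relation follows, and the
other lines of the table give its companions. The differentials above
raise the $\mathbf{a}$--degree. Their transposes in a homogeneous basis
lower it, as in the convention of~\cite{GGS}, and have the same
homology as graded vector spaces.

\begin{remark}
The two factors $(1+uw)(1+vw)$ in~(\ref{eq:F}) are the most that
Theorem~\ref{thm:positivity} allows. Insert a third factor $1+u'w$, take
$r=2$ and $s=3$, and extract the coefficient of $(zuvu')^3$. As
$t\to\infty$, the partition $(2,1)$ contributes $O(t^7)$, while
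$(1,1,1)$ contributes
\[
t^9(1+q)\,\dfrac{(1-q^2/t)(1-q^2/t^2)}{(1-q/t)(1-q/t^2)}
=(1+q)\,t^9+(q-q^3)\,t^8+O(t^7).
\]
The monomial $q^3t^8$ therefore has coefficient $-1$.
\end{remark}

For the other double twist knots, the formula of~\cite{KNTZ} multiplies
the summand of~(\ref{eq:KM}) by sums over chains of partitions inside
$\lambda$. The terms with a fixed value of $|\lambda|$ then need not be
positive. For the knot $6_1$ with $r=s=|\lambda|=2$, the coefficient of
the lowest power of $A$ is a monomial multiple of $\chi_{-2}$
in~(\ref{eq:example}), which has coefficients of both signs. The
positivity observed in~\cite{KNTZ} for this knot thus involves
cancellation between different Hilbert schemes, and it is left open
here.

\end{document}
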